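\documentclass[12pt]{article}

\usepackage{amsfonts,amssymb,amsmath,amsthm}

\newcommand{\la}{\lambda}
\newcommand{\om}{\omega}
\newcommand{\Ln}{\Lambda_n}
\newcommand{\lang}{\left\langle}
\newcommand{\rang}{\right\rangle}
\newcommand{\wh}{\widehat}
\newcommand{\lt}{\vartriangleleft}
\newcommand{\lte}{\trianglelefteq}

\newtheorem{Proposition}{Proposition}
\newtheorem{Theorem}{Theorem}

\begin{document}

\title{A descent argument for the Fourier pairing
and interpolation Macdonald polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We reprove Okounkov's theorem that the interpolation Macdonald
polynomials diagonalize the Fourier pairing. One explicit
product of linear factors turns any failure of symmetry of the pairing
into a smaller one, and the theorem follows. The evaluation and
binomial formulas are deduced at the end.
\end{abstract}

\section{Introduction}

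Each symmetric polynomial $g$ in $n$ variables determines a Macdonald
difference operator $D(g)$. The Fourier pairing of
Cherednik \cite{C} applies this operator to a second symmetric
polynomial and evaluates the result at $\wh0=(t^{n-1},\dots,t,1)$:
$$
\lang g,f\rang=[D(g)f](\wh0)\,.
$$
Okounkov \cite{O4} proved that the interpolation polynomials
$I_\mu$ of \cite{Kn,O1,S} are orthogonal for this pairing. His theorem
contains Koornwinder's symmetry $\lang g,f\rang=\lang f,g\rang$
\cite{Ko,M} and the binomial formula of \cite{O2}. It has
been applied to gauge theory \cite{CNO} and to link
invariants \cite{BG}.

The proof in \cite{O4}, which is the simplest we know of, shows that the
Gram matrix of the $I_\mu$ is both upper and lower triangular. One half is
immediate. The other half matches two facts about the dominance order:
\begin{itemize}
\item[(a)] products of elementary symmetric polynomials are
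unitriangular with respect to the monomial basis $\{m_\mu\}$;
\item[(b)] a diagram built from vertical strips whose sizes are the
column lengths of $\mu$ is dominated by $\mu$.
\end{itemize}
The symmetry then follows from the existence of the basis
$\{I_\mu\}$, that is, from
\begin{itemize}
\item[(c)] the invertibility of the matrices of values of the
$m_\mu$ at the nodes.
\end{itemize}
Koornwinder's own proof of the symmetry, see \cite[VI.6]{M}, also rests
on (c), and carries the Pieri rule along in an induction
over partitions. Other proofs of the symmetry use double affine Hecke
algebras \cite{C} or quantum groups \cite{EK}. Both the symmetry and the
orthogonality can also be drawn from vertex operator identities, see
\cite{GHT,BCS}.

Here we prove the symmetry first, with none of (a), (b), (c). After
that, only the immediate half of the orthogonality is needed.
Suppose the symmetry fails for a product of $r$ elementary symmetric
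polynomials. The failure is a combination of evaluations at
diagrams with at most $r$ columns, \emph{all of the same size}. A product
with one factor $\prod_i(x_i-a)$ per column isolates one of these diagrams.
Since the size is fixed, the factor for the last column can be left
out. So the symmetry already fails for a product of fewer than $r$
elementary symmetric polynomials, and this cannot go on forever.

The complete proof is in Sections \ref{s1}--\ref{s3}. The argument of
\cite{O4} is brief too, and our saving is in ingredients rather than
in lines. We invert no interpolation matrix, and the
dominance order is present only through the definitions of $I_\mu$
and of the Macdonald polynomials. We prove (c) afterwards, to show
that the $I_\mu$ exist and to draw consequences. On the other hand, we
rely on the grading by degree, so the argument as it stands is confined
to type $A$.

Several of the tools are borrowed. The vanishing of coefficients behind
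\eqref{Dk}, and the plan of testing an unknown linear combination against
cases already settled, go back to Koornwinder. Section
\ref{s3} is the immediate half of \cite{O4}. Products like \eqref{F}, with
a factor for every column, and their vanishing are known from Cauchy identities
for interpolation polynomials; see Rains \cite[Section 2]{R}, who
points to \cite[Lemma 6.3]{O3}. What appears to be new is
the omission of the last column and the descent that it makes possible.

\section{Simplest nontrivial example}

\subsection{}

The mechanism can be seen for $n=2$; the general definitions are
recalled in Section \ref{defs}. Here $\wh0=(t,1)$ and
$$
D(e_1)=\frac{tx_1-x_2}{x_1-x_2}\,T_1+\frac{tx_2-x_1}{x_2-x_1}\,T_2\,,
\qquad D(e_2)=t\,T_1T_2\,,
$$
where $e_1=x_1+x_2$, $e_2=x_1x_2$, and $T_i$ multiplies $x_i$ by $q$.
The operator $D(f)$ multiplies the Macdonald polynomial $P_\la$ by
$f(q^{\la_1}t,q^{\la_2})$. Set
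\begin{equation}\label{om}
\om(g,f)=\lang g,f\rang-\lang f,g\rang\,.
\end{equation}
Since $P_0=1$, we have $\om(1,f)=f(\wh0)-f(\wh0)=0$.

Next take $g=e_1=P_{(1)}$. The coefficient of $T_2$ in $D(e_1)$
is zero at $\wh0$, so both terms of \eqref{om} are multiples of
$f(qt,1)$. The choice $f=1$ shows that they cancel. The same
applies to $g=e_2=P_{(1,1)}$ and the point $(qt,q)$.

\subsection{}

The polynomial $e_1^2$ is a combination of $P_{(2)}$ and $P_{(1,1)}$,
and two points appear:
$$
\om(e_1^2,f)=a\,f(q^2t,1)+b\,f(qt,q)\,.
$$
Because $\om$ is skew, we already know that this vanishes on the span
of $1,e_1,e_2$. Taking $f=(x_1-1)(x_2-1)$ gives $b=0$, and then $f=1$ gives
$a=0$.

\section{Macdonald polynomials in $n$ variables}

\subsection{}\label{defs}

Let $\Ln$ be the algebra of symmetric polynomials in $x_1,\dots,x_n$
over the field $\mathbb{Q}(q,t)$. It is freely generated by the elementary
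symmetric polynomials $e_1,\dots,e_n$, and has the monomial basis
$\{m_\la\}$. Partitions have at most $n$ parts. We write $|\la|$ for
the size of $\la$ and $\la'_j=\#\{i:\la_i\ge j\}$ for the length of its
$j$th column, and put
$$
\wh\la=(q^{\la_1}t^{n-1},q^{\la_2}t^{n-2},\dots,q^{\la_n})\,.
$$
With $T_i$ the substitution $x_i\mapsto qx_i$, the Macdonald
operators are
$$
D_k=\sum_{\substack{S\subset\{1,\dots,n\}\\|S|=k}}A_S(x)\prod_{i\in S}T_i\,,
\qquad
A_S(x)=t^{\binom{|S|}2}\prod_{i\in S,\,j\notin S}\frac{tx_i-x_j}{x_i-x_j}\,.
$$

We quote one result, which underlies the definition of the pairing
\cite[VI.3--4]{M}. The $D_k$ are commuting operators on
$\Ln$, and there is a basis $\{P_\la\}$ of $\Ln$ with
\begin{equation}\label{P}
D_kP_\la=e_k(\wh\la)\,P_\la\,,\qquad
P_\la\in m_\la+\operatorname{span}\{m_\kappa\}_{\kappa<\la}\,.
\end{equation}
Here $\kappa\le\la$ is the dominance order: $|\kappa|=|\la|$ and
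$\kappa_1+\dots+\kappa_i\le\la_1+\dots+\la_i$ for all $i$.

Let $g\mapsto D(g)$ be the algebra homomorphism with $D(e_k)=D_k$, and let
$\lang g,f\rang=[D(g)f](\wh0)$. By \eqref{P},
\begin{equation}\label{fP}
\lang f,P_\la\rang=P_\la(\wh0)\,f(\wh\la)\,,\qquad f\in\Ln\,.
\end{equation}

\subsection{}

Fix any total order $\lt$ on partitions such that $\la\lt\mu$ whenever
$|\la|<|\mu|$ or $\la<\mu$. As in \cite{O4}, the interpolation
polynomials are specified by
\begin{align}
&I_\mu\in m_\mu+\operatorname{span}\{m_\la\}_{\la\lt\mu}\,,\label{I1}\\
&I_\mu(\wh\la)=0\,,\qquad\la\lt\mu\,.\label{I2}
\end{align}

\begin{Theorem}[Okounkov, \cite{O4}]\label{T1}
For all partitions $\mu$ and $\nu$,
$$
\lang I_\mu,I_\nu\rang=\delta_{\mu,\nu}\,P_\mu(\wh0)\,I_\mu(\wh\mu)\,.
$$
\end{Theorem}

We reach it by way of the following statement, which is proved in the
next two subsections.

\begin{Proposition}[Koornwinder, \cite{Ko,M}]\label{Sym}
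The skew form $\om$ defined by \eqref{om} is zero on $\Ln$.
\end{Proposition}

\subsection{}\label{s1}

Call $g=e_{k_1}\cdots e_{k_r}$ an \emph{$e$-monomial of length $r$}, and let
$d$ be its degree. We claim that
\begin{equation}\label{supp}
\om(g,f)=\sum_{|\la|=d,\ \la_1\le r}c_\la\,f(\wh\la)\,,
\end{equation}
with coefficients independent of $f$. In fact, both terms of $\om$ have
this form.

The polynomial $g$ is homogeneous and has degree at most $r$ in each
variable. So it is a combination of the $m_\la$, and hence of
the $P_\la$, with $|\la|=d$ and $\la_1\le r$. By \eqref{fP}, this settles
$\lang f,g\rang$.

For $\lang g,f\rang$, let $1_S$ be the indicator vector of $S$. If
$\la$ is a partition and $\la+1_S$ is not, there is an
$i\notin S$ with $i+1\in S$ and $\la_i=\la_{i+1}$. The factor
$tx_{i+1}-x_i$ of $A_S$ then vanishes at $\wh\la$. Therefore
\begin{equation}\label{Dk}
[D_kf](\wh\la)=\sum_{\substack{|S|=k\\ \la+1_S\text{ a partition}}}
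A_S(\wh\la)\,f\big(\wh{\la+1_S}\big)\,.
\end{equation}
Apply this $r$ times, starting from $\la=0$. The $j$th step adds $k_j$ boxes,
at most one of them to the first row, and \eqref{supp} follows.

\subsection{}\label{s2}

Suppose $\om\ne0$, and take an $e$-monomial $g$ of least length $r$ with
$\om(g,\cdot)\ne0$. By \eqref{fP} for $P_0=1$ we have $\om(1,\cdot)=0$,
so $r\ge1$. Among the partitions with a nonzero coefficient in
\eqref{supp}, choose $\nu$ with $\nu'_r$ as small as possible, and put
\begin{equation}\label{F}
F=\prod_{j=1}^{r-1}\,\prod_{i=1}^n\big(x_i-q^{j-1}t^{\,n-\nu'_j}\big)\,.
\end{equation}
Each inner product lies in the span of $1,e_1,\dots,e_n$. Thus $F$ is a
combination of $e$-monomials shorter than $g$, and
$\om(g,F)=-\om(F,g)=0$.

The $(i,j)$ factor of $F$ vanishes at $\wh\la$ exactly when
\begin{equation}\label{zero}
i=\nu'_j\quad\text{and}\quad\la_i=j-1\,.
\end{equation}
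This never happens for $\la=\nu$, because $i=\nu'_j$ implies $\nu_i\ge j$.

Now let $\la\ne\nu$ and $c_\la\ne0$. Since $|\la|=|\nu|$, there is a
$j\le r$ with $\la'_j<\nu'_j$. Take the first such $j$ and set $i=\nu'_j$.
The choice of $\nu$ gives $j\ne r$. From $\la'_j<i$ we get $\la_i\le j-1$.
Equality holds, since either $j=1$ or $\la'_{j-1}\ge\nu'_{j-1}\ge i$.
So \eqref{zero} is satisfied and $F(\wh\la)=0$.

Hence $\om(g,F)=c_\nu F(\wh\nu)\ne0$. This contradiction
proves Proposition \ref{Sym}.

\subsection{}\label{s3}

By the symmetry just proved, we may assume $\nu\lte\mu$ in Theorem \ref{T1}.
By \eqref{I1} and \eqref{P}, the difference $I_\nu-\delta_{\mu,\nu}P_\mu$
is a combination of the $P_\la$ with $\la\lt\mu$. For these,
$\lang I_\mu,P_\la\rang=0$ by \eqref{fP} and \eqref{I2}. Therefore
$$
\lang I_\mu,I_\nu\rang=\delta_{\mu,\nu}\lang I_\mu,P_\mu\rang
=\delta_{\mu,\nu}\,P_\mu(\wh0)\,I_\mu(\wh\mu)\,,
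$$
and Theorem \ref{T1} is proved. \qed

\subsection{}

The proof applies to any polynomials satisfying \eqref{I1} and
\eqref{I2}. To see that there are such polynomials, we recall
Koornwinder's argument \cite{Ko}, \cite[VI.6]{M} that
\begin{equation}\label{det}
\det\big[m_\kappa(\wh\la)\big]_{\kappa,\la\in X}\ne0
\end{equation}
for every finite set $X$ of partitions. By the rearrangement inequality,
$m_\kappa(\wh\la)$ has degree exactly $(\kappa,\la)=\sum_i\kappa_i\la_i$
in $q$. For a permutation $\pi\ne1$ of $X$,
$$
\sum_{\la\in X}(\la,\la)-\sum_{\la\in X}(\pi\la,\la)
=\frac12\sum_{\la\in X}\|\la-\pi\la\|^2>0\,,
$$
so the diagonal term of the determinant has larger degree than every other
term.

For $X=\{\la:\la\lt\mu\}$, \eqref{det} says that $I_\mu$ exists and is unique.
For $X=\{\la:\la\lte\mu\}$, it gives $I_\mu(\wh\mu)\ne0$. It also shows that
the functionals $f\mapsto f(\wh\la)$ are linearly independent.

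\subsection{}

The other factor in Theorem \ref{T1} is given by a form of Macdonald's
evaluation formula. The product below is the coefficient called
$c_{\mu,\mu}$ in \cite[Theorem 2]{O4}, so we recover both expressions
for the norm given there. Let $\mu^{(j)}$ consist of the first
$j$ columns of $\mu$.

\begin{Theorem}[\cite{M,O4}]\label{T2}
For every partition $\mu$,
$$
P_\mu(\wh0)=\prod_{j=1}^{\mu_1}
A_{\{1,\dots,\mu'_j\}}\big(\wh{\mu^{(j-1)}}\big)\ne0\,.
$$
\end{Theorem}

\begin{proof}
Let $r=\mu_1$ and $g=e_{\mu'_1}\cdots e_{\mu'_r}$, and compare the
coefficients of $f(\wh\mu)$ in $\lang f,g\rang=\lang g,f\rang$.
The lexicographically leading term of $g$ is $x^\mu$, so $P_\mu$ occurs
in $g$ with coefficient $1$. By \eqref{fP}, the left side gives
$P_\mu(\wh0)$.

On the right, $j$ applications of \eqref{Dk} lead to partitions of size
$|\mu^{(j)}|$ with at most $j$ columns. The only such partition
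contained in $\mu$ is $\mu^{(j)}$. So a single chain reaches $\mu$, and
its weight is the stated product. The product is nonzero because
$tx_a-x_b$ with $a<b$ vanishes at no point $\wh\la$.
\end{proof}

\subsection{}

By \eqref{I1} the $I_\mu$ form a basis of $\Ln$, and we now know that
their norms are nonzero. Expand $P_\la$ in this basis and apply
$\lang I_\mu,\cdot\rang$. Formula \eqref{fP} and Theorem \ref{T1}
identify the coefficients.

\begin{Theorem}[Binomial formula, \cite{O2}]
For every partition $\la$,
$$
\frac{P_\la(x)}{P_\la(\wh0)}=\sum_{\mu\lte\la}
\frac{I_\mu(\wh\la)}{I_\mu(\wh\mu)}\,\frac{I_\mu(x)}{P_\mu(\wh0)}\,.
$$
\end{Theorem}

\end{document}
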